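# Resolutions, Hochschild homology and cyclic homology of the free orthogonal and free unitary quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Härtel constructed a free bimodule resolution of length three for the free orthogonal quantum group $A_o(n)$ and used it to compute homology with one-dimensional coefficients. We extend the resolution to every universal cosovereign Hopf algebra $H(F)$, over any field and with no condition on $F$. For $n\ge3$ in characteristic zero, we then determine the Hochschild homology with coefficients in the algebra itself, the cyclic homology and the periodic cyclic homology of $A_o(n)$, of all the algebras $B(E)$ and of all the algebras $H(F)$. We also compute twisted Hochschild and cyclic homology. As a consequence, the outer derivations of $A_o(n)$ form $\mathfrak{so}_n\oplus\mathfrak{so}_n$.

## 1. Introduction

Let $k$ be a field, $n\ge2$ and $E,F\in GL_n(k)$. The Hopf algebras $B(E)$ of [DL] and $H(F)$ of [B01] are generated by the entries of $n\times n$ matrices $u$, respectively $u,v$, subject to

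$$B(E):\quad u^tEu=E,\qquad uE^{-1}u^t=E^{-1};$$
$$H(F):\quad uv^t=v^tu=I,\qquad vFu^tF^{-1}=Fu^tF^{-1}v=I.$$

They include the coordinate algebras of all free orthogonal and free unitary compact quantum groups. In particular $A_o(n)=B(I_n)$.

### 1.1. Known results

Härtel [H] proved by Gröbner bases that $A_o(n)$ has a free bimodule resolution with ranks $1,n^2,n^2,1$, and computed Tor and Ext between one-dimensional modules; see also Collins–Härtel–Thom [CHT]. Bichon [B13] extended the resolution to all $B(E)$ and proved Poincaré duality for these algebras.

Bichon also showed that $H(F)$ has cohomological dimension three when $F=E^tE^{-1}$ [B18] and when $F$ is generic [B22]. Baraquin, Franz, Gerhold, Kula and Tobolski [BFGKT] found a free resolution of length three for generic complex $F$, and computed cohomology with one-dimensional coefficients. They note that, by [B24], this extends to *normalizable* $F$, meaning that $\operatorname{tr}F$ and $\operatorname{tr}F^{-1}$ are both zero or both nonzero. Mang [M] constructed an infinite resolution for $F=I_n$ over any field.

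The groups $HH_*(A)=H_*(A,A)$ and $HC_*(A)$ are known for quantum $SL_2$ at generic $q$, which is a $B(E)$ with $n=2$. This is due to Masuda–Nakagami–Watanabe [MNW], and to Hadfield–Krähmer [HK] in the twisted case. To my knowledge these groups have not been computed for any $B(E)$ or $H(F)$ with $n\ge3$, including $A_o(n)$.

### 1.2. A common notation

Let $\ell\in\{1,2\}$. Call the elements $a\in\mathbb Z/\ell$ *colours*, and put $\bar a=a+1$. Fix $E_a\in GL_n(k)$ and set
$$G_a=E_{\bar a}^{-1},\qquad \Theta_a=E_a^{-t}E_{\bar a}.$$
Let $U$ be the vector space whose basis is the set of entries of matrices $u_a=(u^a_{ij})$. Form the matrices
$$\lambda_a=u_a^tE_au_{\bar a},\qquad \rho_a=u_aG_au_{\bar a}^t$$
with entries in $U\otimes U$. **Throughout, $A$ is the quotient of the tensor algebra of $U$ by the relations $\lambda_a=E_a$ and $\rho_a=G_a$.** These say that $u_a$ has the inverse $G_au_{\bar a}^tE_{\bar a}$.

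For $\ell=1$ this algebra is $B(E_0)$. For $\ell=2$, $E_0=F^{-1}$ and $E_1=I$, it is $H(F)$.

Let $R\subset U\otimes U$ be the span of the entries of all $\lambda_a$ and $\rho_a$. Let $\beta:R\to k$ be the linear form with $\beta(\lambda_a)=E_a$ and $\beta(\rho_a)=G_a$; it is well defined by §3. For matrices we write $\langle X,X'\rangle=\sum X_{ij}X'_{ij}$.

The characters of $A$ are the families of scalar matrices $(P_a)$ with $P_a^tE_aP_{\bar a}=E_a$. They form a group, which contains the counit $\varepsilon=(I)$ and the family $(\Theta_a)$. A *semisimple twist* is an automorphism
$$\sigma(u_a)=P_au_aP'_a,$$
where $(P_a)$ and $(P'_a)$ are characters whose matrices are diagonalizable over $\bar k$. The identity is a semisimple twist for every $A$.

Given $\sigma$, define $T$ on $U^{\otimes d}$ by $T(x_1\otimes\dots\otimes x_d)=\sigma(x_d)\otimes x_1\otimes\dots\otimes x_{d-1}$. Put
$$Y=\{z\in R:\ Tz=-z\},\qquad N_d=\frac{U^{\otimes d}}{R\otimes U^{\otimes(d-2)}+(1-T)U^{\otimes d}},\qquad N=\bigoplus_{d\ge1}N_d .$$
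For $d=1$ the term involving $R$ is omitted.

### 1.3. New results

**Theorem A.** *Let $k$ be any field, $n\ge2$, and the $E_a$ arbitrary. There is an exact sequence of $A$-bimodules*
$$0\to (A^e)^{\ell}\xrightarrow{\Phi_3}(A^e)^{\ell n^2}\xrightarrow{\Phi_2}(A^e)^{\ell n^2}\xrightarrow{\Phi_1}A^e\to A\to0 .$$
*On free generators $\mathbf g_a$ and matrices of free generators $\mathbf f_a,\mathbf e_a$, the maps are*
$$\Phi_1(\mathbf e_a)=u_a\otimes1-1\otimes u_a,\qquad \Phi_2(\mathbf f_a)=u_aG_a\mathbf e_{\bar a}^t+\mathbf e_aG_au_{\bar a}^t,$$
$$\Phi_3(\mathbf g_a)=\langle E_a,\mathbf f_a\rangle-\langle G_a,\,u_a^tE_a\mathbf f_{\bar a}E_au_{\bar a}\rangle .$$
*The algebra $A$ has Hochschild dimension and global dimension $3$. In particular this holds for $H(F)$ for every $F\in GL_n(k)$.*

For $\ell=1$ and $E=I$ this is Härtel's theorem. The new point is that $F$ need not be normalizable and the field is arbitrary.

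The next two theorems are the main results. We write $\varphi$ for Euler's function.

**Theorem B.** *Let $\operatorname{char}k=0$, $n\ge3$ and $\sigma=\mathrm{id}$. Then*
$$HH_0(A)\cong k\oplus N,\qquad HH_1(A)\cong N\oplus Y,\qquad HH_p(A)=0\quad(p\ge4),$$
*and the remaining dimensions are as follows.*

| $A$ | $\dim Y$ | $\dim HH_2$ | $\dim HH_3$ |
|---|---|---|---|
| $B(E)$ with $E^t=E$, e.g. $A_o(n)$ | $n(n-1)$ | $n(n-1)$ | $1$ |
| $B(E)$ with $E^t=-E$ | $n(n+1)$ | $n(n+1)$ | $1$ |
| $B(E)$ with $E^t\ne\pm E$ | $1$ | $0$ | $0$ |
| $H(F)$ with $F$ scalar | $2n^2-1$ | $2n^2-2$ | $1$ |
| $H(F)$ with $F$ not scalar | $2$ | $0$ | $0$ |

*Moreover $HC_1(A)\cong Y$, and for $j\ge1$*
$$HC_{2j}(A)\cong HP_0(A)\cong k,\qquad HC_{2j+1}(A)\cong HP_1(A)\cong k^\ell .$$
*The Chern characters of the matrices $u_a$ form a basis of $HP_1(A)$. Finally,*
$$\sum_{d\ge1}\dim N_d\,x^d=(\dim Y-\ell)x^2+\frac{\ell x^2}{1-x^2}+\sum_{r\ge1}\frac{\varphi(r)}r\log h(x^r),\tag{1}$$
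*where*
$$h(x)=\frac{1-x^2}{1-\ell n^2x+(2\ell n^2-\ell-1)x^2-\ell n^2x^3+\ell x^4}.\tag{2}$$

For $B(E)$, write $n=q+q^{-1}$. The denominator in (2) is then $(1-x)^2(1-q^2x)(1-q^{-2}x)$, and (1) becomes
$$\dim N_d=\frac1d\sum_{m\mid d}\varphi(d/m)\,(q^m+q^{-m})^2+\delta_{d,2}(\dim Y-1).$$
For $A_o(3)$ these dimensions are $9,34,114,569,\dots$. The dimensions of $HP_*$ agree with the ranks of the $C^*$-algebraic $K$-groups of the free orthogonal and free unitary quantum groups, found in [V] and [VV].

Write $HH^\sigma_*(A)=H_*(A,{}_\sigma A)$. Let $\overline{HC}{}^\sigma_*(A)$ be reduced twisted cyclic homology, recalled in §5. Put $\nu(u_a)=\Theta_a^{-1}u_a\Theta_a^{-1}$. For $B(E)$ this is the modular automorphism of [B13].

**Theorem C.** *Let $\operatorname{char}k=0$ and $n\ge3$, and let $\sigma$ be a semisimple twist. Put $\eta=1$ if there are $m_a\in k^\times$ with $\sigma(u_a)=m_am_{\bar a}^{-1}\nu(u_a)$ for all $a$, and $\eta=0$ otherwise. Then*
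$$\overline{HC}{}^\sigma_0\cong N,\qquad \overline{HC}{}^\sigma_1\cong Y,\qquad \overline{HC}{}^\sigma_{2j}=0,\qquad \overline{HC}{}^\sigma_{2j+1}\cong k^\ell\quad(j\ge1),$$
$$HH^\sigma_0\cong N\oplus\operatorname{coker}(\beta|_Y),\qquad HH^\sigma_1\cong N\oplus\ker(\beta|_Y),$$
$$\dim HH^\sigma_2=\dim Y-\ell+\eta,\qquad \dim HH^\sigma_3=\eta,\qquad HH^\sigma_p=0\quad(p\ge4).$$

**Corollary D.** *Let $k=\mathbb C$ and $n\ge3$.*

1. *Suppose that $E^{-1}E^t$ is diagonalizable, and let $\mathfrak g=\{\xi:\xi^tE+E\xi=0\}$. Every derivation of $B(E)$ is the sum of an inner derivation and a derivation $u\mapsto\xi u+u\zeta$, with unique $\xi,\zeta\in\mathfrak g$. In particular $HH^1(A_o(n))\cong\mathfrak{so}_n\oplus\mathfrak{so}_n$.*
2. *For all $B(E)$ and $H(F)$, the Hattori–Stallings rank of a finitely generated projective module is an integer multiple of the class of $1$ in $A/[A,A]$.*

The hypothesis $n\ge3$ cannot be dropped from Theorem B: the commutative algebra $\mathcal O(SL_2)$ is a $B(E)$ and has infinite-dimensional $HH_3$.

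### 1.4. Method

By Backelin's criterion, a quadratic algebra is Koszul when its relations, placed along a line, generate a distributive lattice. We show that for $n\ge3$ our relations remain distributive when placed around a circle. This confines the cyclic homology of $\operatorname{gr}A$ in weight $d$ to the degrees $0$ and $d-1$, and the spectral sequence for $A$ then degenerates.

The quotients by cyclically placed relations are suggested by Jones's annular Temperley–Lieb modules [J]. Counting their dimensions by a matching polynomial is familiar from frustration-free Hamiltonians [SMLM]. Computing cyclic homology from a vanishing theorem and an Euler characteristic follows [I], [EG] and [Lö].

## 2. Tensors on paths and cycles

In this section $k$ is arbitrary. Let $V_1,\dots,V_d$ be finite-dimensional spaces, and let $\omega_i\in V_i\otimes V_{i+1}$ for $1\le i<d$. Let $Q[i,j]$ be the quotient of $V_i\otimes\dots\otimes V_j$ by the span of all tensors that have one of $\omega_i,\dots,\omega_{j-1}$ as a factor in its position. Put $Q[i,i-1]=k$. Concatenation induces products $Q[i,j]\otimes Q[j+1,j']\to Q[i,j']$.

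**Lemma 1.** *Suppose that each $\omega_i$ is zero or has rank at least $2$. Let $0\le j<d$, and consider the product map $Q[1,j]\otimes V_{j+1}\to Q[1,j+1]$.*

*(a) Its kernel is zero if $j=0$ or $\omega_j=0$. Otherwise write $\omega_j=\sum_{s=1}^cx_s\otimes y_s$ with $c=\operatorname{rank}\omega_j$. Then $\iota(r)=\sum_s rx_s\otimes y_s$ is an isomorphism from $Q[1,j-1]$ onto the kernel, and every nonzero element of the kernel has rank $c$.*

*(b) If $r\in Q[1,j]$ and $y\in V_{j+1}$ are nonzero, then $ry\ne0$.*

*The mirror statements hold for multiplication on the left.*

*Proof.* We use induction on $j$. The cases $j=0$ and $\omega_j=0$ are clear. Otherwise the kernel is the image of $\iota$, by the definition of the quotients. If $r\ne0$, then (b) for $j-1$ shows that the $rx_s$ are linearly independent, so $\iota(r)$ has rank $c$. This proves (a). Since $c\ge2$, the kernel contains no nonzero pure tensor, which is (b). ∎

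From now on all $V_i$ have dimension $n$, and each $\omega_i$ is zero or has rank $n$.

**Lemma 2.** *Let $n\ge3$ and $1\le j<d$. Let $(x_s)$ and $(y_s)$ be bases of $V_1$ and $V_{j+1}$. Then the map*
$$Q[1,j]\longrightarrow\bigoplus_{s=1}^n Q[1,j+1]\big/x_sQ[2,j+1],\qquad r\mapsto(ry_s)_s,$$
*is injective.*

*Proof.* Replace $V_1$ by $V_1/kx_s$. This replaces $Q[1,i]$ by $Q[1,i]/x_sQ[2,i]$, and it replaces $\omega_1$ by a tensor that is zero or has rank $n-1\ge2$. Lemma 1(b) for the new data shows that $ry_s\in x_sQ[2,j+1]$ implies $r\in x_sQ[2,j]$.

Hence an element of the kernel can be written as $r=x_1r_1=x_2r_2$. The tensor $x_1\otimes r_1-x_2\otimes r_2$ lies in the kernel of $V_1\otimes Q[2,j]\to Q[1,j]$ and has rank at most $2<n$. By the mirror form of Lemma 1(a) it is zero. So $r_1=0$ and $r=0$. ∎

We regard the $\omega_i$ as attached to the edges of a path with vertices $1,\dots,d$. For $d\ge3$ we also consider the cycle obtained by adding a tensor $\omega_d\in V_d\otimes V_1$, which is again zero or of rank $n$. Let $X_i\subset W=V_1\otimes\dots\otimes V_d$ be the space of tensors that have the factor $\omega_i$. A basis of a vector space is *adapted* to a family of subspaces if each of the subspaces is spanned by a subset of it.

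**Proposition 3.** *Assume $n\ge2$ for a path and $n\ge3$ for a cycle. Then $X_i\cap X_j=0$ for adjacent edges $i,j$, and $W$ has a basis adapted to all the $X_i$.*

*Proof.* As a tensor in $V_i\otimes(V_{i+1}\otimes V_{i+2})$, a nonzero element $\omega_i\otimes y$ has rank $n$, while $x\otimes\omega_{i+1}$ has rank at most one. This gives the first assertion.

Let $\Gamma$ be the graph left after deleting the edges with $\omega_i=0$. For a subgraph $\Delta$ with $|\Delta|$ vertices, let $Q(\Delta)$ be the tensor product of its vertex spaces modulo the multiples of its edge tensors. A *matching* is a set of pairwise disjoint edges. We claim that
$$\dim Q(\Delta)=\mu(\Delta):=\sum_{S\text{ a matching of }\Delta}(-1)^{|S|}n^{|\Delta|-2|S|}.\tag{3}$$

Both sides are multiplicative under disjoint unions, and they agree for a single vertex. Also $\mu(\Delta)=\mu(\Delta')-\mu(\Delta'')$, where $\Delta'$ is obtained by deleting an edge and $\Delta''$ by deleting its two endpoints. For a path, Lemma 1(a) gives the same recursion,
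$$\dim Q[1,j+1]=n\dim Q[1,j]-\dim Q[1,j-1].$$
So only the full cycle remains.

Write $\omega_d=\sum_sy_s\otimes x_s$ and $\omega_{d-1}=\sum_sw_s\otimes y_s$, where $(x_s)$, $(w_s)$, $(y_s)$ are bases of $V_1$, $V_{d-1}$, $V_d$. Then $Q(\Delta)$ is the cokernel of
$$\kappa:Q[2,d-1]\to Q[1,d],\qquad \kappa(r)=\sum_sx_sry_s .$$
Suppose $\kappa(r)=0$. By Lemma 1(a) there is $r'\in Q[1,d-2]$ with $x_sr=r'w_s$ for all $s$. Lemma 2 gives $r'=0$, and then $r=0$ by the mirror form of Lemma 1(b). Thus $\dim Q(\Delta)=\dim Q[1,d]-\dim Q[2,d-1]$, which proves (3).

For a matching $S$ of $\Gamma$, put $X_S=\bigcap_{i\in S}X_i$, with $X_\emptyset=W$. This space is the tensor product of the lines $k\omega_i$ for $i\in S$ and of the spaces at the vertices not covered by $S$. Choose a complement $M_S$ in $X_S$ to the sum of the $X_{S'}$ over all matchings $S'\supsetneq S$. By downward induction,
$$X_S=\sum_{S'\supseteq S}M_{S'}.$$
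Moreover $M_S\cong Q(\Gamma_S)$, where $\Gamma_S$ is the subgraph induced on the uncovered vertices. By (3),
$$\sum_S\dim M_S=\sum_{S'}n^{d-2|S'|}\sum_{S\subseteq S'}(-1)^{|S'|-|S|}=n^d .$$
So the sum $W=\sum_SM_S$ is direct, and a union of bases of the $M_S$ is adapted. ∎

**Corollary 4.** *For a path with $n\ge2$ and $\omega_i=\sum x_s\otimes y_s\ne0$, the map*
$$Q[1,i-1]\otimes Q[i+2,d]\to Q[1,i]\otimes Q[i+1,d],\qquad r\otimes r'\mapsto\sum_s rx_s\otimes y_sr',$$
*is injective.*

*Proof.* It is the natural map $X_i/\sum_{|j-i|\ge2}(X_i\cap X_j)\to W/\sum_{j\ne i}X_j$. An adapted basis shows that $X_i\cap\sum_{j\ne i}X_j=\sum_{j\ne i}(X_i\cap X_j)$, and the terms with $j=i\pm1$ vanish. ∎

## 3. The associated graded algebra

Here $k$ is arbitrary and $n\ge2$. Let $V=k^n$ with basis $(e_i)$, and identify $V\otimes V$ with the space of $n\times n$ matrices.

The space $U^{\otimes d}$ is the direct sum of components indexed by colour words $w=(a_1,\dots,a_d)$. We identify each component with $V^{\otimes d}\boxtimes V^{\otimes d}$, where $\boxtimes$ is a tensor product separating row indices from column indices. Thus $u^a_{ij}=e_i\boxtimes e_j$, and
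$$(\lambda_a)_{ij}=E_a\boxtimes(e_i\otimes e_j),\qquad(\rho_a)_{ij}=(e_i\otimes e_j)\boxtimes G_a .$$
The component of $R$ of colour $(a,\bar a)$ is therefore
$$E_a\boxtimes V^{\otimes2}+V^{\otimes2}\boxtimes G_a,\tag{4}$$
and its other components are zero. The two summands in (4) meet in a line. So the only linear relations among the entries of the $\lambda_a$ and $\rho_a$ are
$$\langle E_a,\rho_a\rangle=\langle G_a,\lambda_a\rangle .\tag{5}$$
In particular $\beta$ is well defined, and $\dim R=\ell(2n^2-1)$.

Let $C=\bigoplus C_d$ be the quadratic algebra with generators $U$ and relations $R$. We call $d$ the *weight*. Put $R_i=U^{\otimes(i-1)}\otimes R\otimes U^{\otimes(d-i-1)}$. In each colour component,
$$R_i=X_i\boxtimes V^{\otimes d}+V^{\otimes d}\boxtimes X'_i .\tag{6}$$
Here $X_i$ and $X'_i$ are the spaces of §2 for two paths. Their edge tensors are $E_{a_i}$ and $G_{a_i}$, respectively, if $a_{i+1}=\bar a_i$, and zero otherwise. Consequently the component of $C$ of colour $w$ is
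$$C_w=Q[1,d]\boxtimes Q'[1,d].\tag{7}$$

By Proposition 3 and (6), products of adapted row and column bases give a basis adapted to all the $R_i$. Hence $C$ is Koszul, by Backelin's criterion [PP, Ch. 2, Thm. 4.1].

Put $K_0=k$, $K_1=U$ and $K_p=\bigcap_{i<p}R_i\subset U^{\otimes p}$. A product basis vector lies in $K_p$ exactly when every edge is covered by its row matching or its column matching. For $p\ge3$ the colour word must then satisfy $a_{i+1}=\bar a_i$ for all $i$, and the two matchings must be the odd edges and the even edges, in some order. Hence $\dim K_p=2\ell n^2$ for $p\ge3$. The Hilbert series of $C$ is $\big(\sum(-1)^p\dim K_p\,x^p\big)^{-1}$, which is the series $h(x)$ of (2).

The same description shows that $K_3$ is spanned by the entries of the matrices
$$\rho_{\bar a}E_au_{\bar a}=u_{\bar a}G_{\bar a}\lambda_a,\qquad \lambda_aG_{\bar a}u_a^t=u_a^tE_a\rho_{\bar a}.\tag{8}$$
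Since $G_{\bar a}=E_a^{-1}$, both $\beta\otimes1$ and $1\otimes\beta$ send the first matrix to $u_{\bar a}$ and the second to $u_a^t$.

The Poincaré–Birkhoff–Witt theorem ([BG]; [PP, Ch. 5, Thm. 2.1]) says that if $C$ is Koszul and $\beta\otimes1=1\otimes\beta$ on $K_3$, then the algebra with relations $r=\beta(r)$ has associated graded algebra $C$. So, for the filtration by word length,
$$\operatorname{gr}A=C .$$

**Lemma 5.** *Let $n\ge3$, $d\ge1$, $m,m'\in C_d$ and $M,M'\in GL_n(k)$. If $m\,u_a=Mu_aM'\,m'$ as matrices over $C$, then $m=0$.*

*Proof.* We have $(Mu_aM')_{s1}=x_s\boxtimes y$ for a basis $(x_s)$ of $V$ and a vector $y$. Let $m_w$ be a colour component of $m$. The equation gives
$$m_w\,(e_s\boxtimes e_1)\in x_sQ[2,d+1]\boxtimes Q'[1,d+1]\qquad\text{for all }s .$$
So $m_w$ is killed by the tensor product of two injective maps: the map of Lemma 2 on the row factor of (7), and right multiplication by $e_1$ on the column factor. Hence $m_w=0$. ∎

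## 4. Proof of Theorem A

Consider the bimodules $A\otimes K_p\otimes A$ with the maps induced by
$$\partial_p(1\otimes x_1\cdots x_p\otimes1)=x_1\otimes x_2\cdots x_p\otimes1+(-1)^p\,1\otimes x_1\cdots x_{p-1}\otimes x_p ,$$
for $1\le p\le3$. They form a complex, because $\beta$ is scalar valued and $\beta\otimes1=1\otimes\beta$ on $K_3$. Its associated graded complex is the beginning of the Koszul bimodule resolution of $C$. Therefore
$$A\otimes K_3\otimes A\to A\otimes R\otimes A\to A\otimes U\otimes A\to A\otimes A\to A\to0$$
is exact, and $\ker\Phi_1\cong\operatorname{coker}\partial_3$.

Write $[r]=1\otimes r\otimes1$. By (8), the image of $\partial_3$ is generated by the entries of
$$u_{\bar a}G_{\bar a}[\lambda_a]-[\rho_{\bar a}]E_au_{\bar a},\qquad u_a^tE_a[\rho_{\bar a}]-[\lambda_a]G_{\bar a}u_a^t .$$
Over $A$ we have $(u_{\bar a}G_{\bar a})^{-1}=u_a^tE_a$ and $(G_{\bar a}u_a^t)^{-1}=E_au_{\bar a}$. So each of the two families of relations is equivalent to
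$$[\lambda_a]=u_a^tE_a[\rho_{\bar a}]E_au_{\bar a}.$$
Use this to eliminate the $[\lambda_a]$. Then $\operatorname{coker}\partial_3$ is generated by the entries of $\mathbf f_a=[\rho_a]$, subject only to (5), which now reads $\Phi_3(\mathbf g_a)=0$. Since $\partial_2[\rho_a]=\Phi_2(\mathbf f_a)$, this proves exactness except for the injectivity of $\Phi_3$.

Suppose that $(\xi_a)\in(A\otimes A)^\ell$ is a nonzero element of $\ker\Phi_3$. Choose $a$ such that $\xi_a$ has maximal filtration degree $d$, and let $\xi\in C\otimes C$ be its leading term. Use the entries of $\tilde{\mathbf f}=E_a\mathbf f_{\bar a}E_a$ as free generators in place of those of $\mathbf f_{\bar a}$. The part of degree $d+2$ of the coefficient of $\tilde{\mathbf f}_{11}$ gives $\theta(\xi)=0$, where
$$\theta(x\otimes y)=\sum_{i,j}(G_a)_{ij}\,xu^a_{1i}\otimes u^{\bar a}_{1j}y .$$

The map $\theta$ sends $C_w\otimes C_{w'}$ to $C_{wa}\otimes C_{\bar aw'}$, and under (7) it is a tensor product of two maps. The row map $r\otimes r'\mapsto re_1\otimes e_1r'$ is injective by Lemma 1(b). The column map is injective by Corollary 4. So $\xi=0$, a contradiction.

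The Hochschild and global dimensions are therefore at most $3$. For the lower bound, let $A$ act on $k$ from the left by the character $(\Theta_a^2)$ and from the right by $\varepsilon$. We have $E_a^t\Theta_a^2G_aE_a^t=E_{\bar a}$. So the coboundary of a $2$-cochain $\mathbf f_a\mapsto M_a\in M_n(k)$ is
$$\mathbf g_a\mapsto\langle E_a,M_a\rangle-\langle E_{\bar a},M_{\bar a}\rangle .$$
These values sum to zero over $a$, so not every $3$-cochain is a coboundary. Hence $H^3(A,k)\ne0$ for this bimodule. This group is also an $\operatorname{Ext}^3_A$ between one-dimensional modules, so both dimensions equal $3$. ∎

## 5. Cyclic homology of the graded algebra

From now on $\operatorname{char}k=0$, $n\ge3$, and $\sigma$ is a semisimple twist.

### 5.1. Conventions

For an algebra $B$ with an action of $\sigma$, Connes' complex is $\mathcal C_p(B)=B^{\otimes(p+1)}/(1-t)$, where
$$t(c_0\otimes\dots\otimes c_p)=(-1)^p\sigma(c_p)\otimes c_0\otimes\dots\otimes c_{p-1}.$$
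Its differential is the Hochschild boundary $b$, with last term $(-1)^p\sigma(c_p)c_0\otimes c_1\otimes\dots\otimes c_{p-1}$. It computes the cyclic homology $HC^\sigma_*(B)$ of the cyclic module of $\sigma$-coinvariants of $B^{\otimes(\bullet+1)}$ [KMT].

For semisimple $\sigma$, the Hochschild homology of this cyclic module is $H_*(B,{}_\sigma B)$ [HK]. The reduced groups $\overline{HH}{}^\sigma$ and $\overline{HC}{}^\sigma$ are obtained by dividing by the cyclic submodule coming from $k\subset B$. They are related by Connes' exact sequence.

The inclusion $\mathcal C(C_+)\to\mathcal C(C)$ of the complex of the augmentation ideal is a quasi-isomorphism in positive weights. Indeed, the reduced normalized $(b,B)$-bicomplex of $k\oplus C_+$ is, term by term, the cyclic bicomplex of $C_+$ [L, §1.4 and Prop. 2.2.16]. The same identification holds for the twisted operators on $\sigma$-coinvariants.

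The operators $t$ and $T$ are semisimple, since they are invertible and a power of each is a tensor power of $\sigma$. So taking coinvariants is exact, and invariants map isomorphically onto coinvariants.

### 5.2. The computation

For $d\ge2$ and $i\in\mathbb Z/d$, put $R_i=T^{i-1}(R\otimes U^{\otimes(d-2)})$. This is well defined because $T^d=\sigma^{\otimes d}$ preserves $R_1$. For $1\le i<d$ it agrees with §3. Put $Z_d=\bigcap_{i\in\mathbb Z/d}R_i$.

**Lemma 6.** *For $d\ge2$, the space $U^{\otimes d}$ has a basis adapted to $R_1,\dots,R_d$. For odd $d\ge3$ we have $Z_d=0$. For even $d\ge4$, the space $Z_d$ has a basis $\{z_a,Tz_a: a\in\mathbb Z/\ell\}$ with $T^2z_a=z_a$.*

*Proof.* Any two subspaces have an adapted basis, so assume $d\ge3$. On each colour, $\sigma$ acts by $P_a^t\boxtimes P'_a$. Hence $T=T_{\rm row}\boxtimes T_{\rm col}$, and (6) also holds for $i=d$. The closing tensors are zero unless $a_1=\bar a_d$. In that case they are obtained from $E_{a_d}$ and $G_{a_d}$ by applying an invertible map to one factor, so they have rank $n$. Proposition 3 for cycles now gives an adapted product basis.

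A product basis vector lies in $Z_d$ exactly when its row and column matchings together cover all $d$ edges. This requires that $d$ be even, that $a_{i+1}=\bar a_i$ for all $i$, and that the two matchings be the two perfect matchings of the cycle. Each of the $\ell$ possible colour words therefore contributes two lines.

For the word $(a,\bar a,\dots)$, the line with row tensors on the odd edges is spanned by
$$z_a=E_a^{\otimes d/2}\boxtimes T_{\rm col}\big(G_{\bar a}^{\otimes d/2}\big).$$
The remaining lines are spanned by the $Tz_a$. Finally $T^2z_a=z_a$, because $P_a^tE_aP_{\bar a}=E_a$ and $P'_aG_a(P'_{\bar a})^t=G_a$ for every colour $a$. ∎

**Proposition 7.** *In weight $d\ge1$, the homology of $\mathcal C(C_+)$ consists of:*

- *$N_d$ in degree $0$;*
- *$Y$ in degree $1$, if $d=2$;*
- *a space with basis $\{z_a\}$ in degree $d-1$, if $d\ge4$ is even.*

*Proof.* The case $d=1$ is immediate, so let $d\ge2$. For a nonempty set $I\subseteq\mathbb Z/d$, put $U_I=U^{\otimes d}/\sum_{i\notin I}R_i$. Thus $I$ is the set of edges at which the circle is cut. Define a complex
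$$D_p=\bigoplus_{|I|=p+1}U_I\otimes\Lambda^{p+1}(k^I),\qquad \partial(x\otimes i_0\wedge\dots\wedge i_p)=\sum_s(-1)^s\,x\otimes i_0\wedge\dots\widehat{i_s}\dots\wedge i_p .$$
The operator $T$ acts on $D$, shifting the indices by $1$.

*Step 1: the coinvariant complex $D/(1-T)D$ is the weight $d$ part of $\mathcal C(C_+)$.*

Let $I=\{i_0<\dots<i_p=d\}\subseteq\{1,\dots,d\}$, and write $i_s=d_0+\dots+d_s$. Then $U_I=C_{d_0}\otimes\dots\otimes C_{d_p}$. We embed this space in $D_p$ using the orientation $i_0\wedge\dots\wedge i_p$.

Every orbit of subsets contains a set with $d\in I$. The first positive power of $T$ that takes such a set to another such set is $T^{d_p}$. It acts as $t$, where the sign $(-1)^p$ comes from reordering the wedge. This identifies the two spaces of coinvariants.

Deleting $i_s$ with $s<p$ multiplies two adjacent factors. Deleting $i_p$ and then applying $T^{d_p}$ gives the last term of $b$. So the differentials agree.

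*Step 2: the homology of $D$.*

Take the adapted basis of Lemma 6, and for a basis vector $x$ put $S(x)=\{i:x\in R_i\}$. The vectors with $S(x)\subseteq I$ form a basis of $U_I$, and the others vanish in $U_I$. Hence $D$ is a direct sum of complexes $D(x)$, where $D(x)$ has one generator for each nonempty $I\supseteq S(x)$. There are three cases.

- If $S(x)=\emptyset$, then $D(x)$ is the chain complex of a simplex, with homology $k$ in degree $0$.
- If $S(x)=\mathbb Z/d$, then $D(x)$ is $k$ in degree $d-1$.
- Otherwise $D(x)$ is a shift of the augmented chain complex of a nonempty simplex, so it is acyclic.

It follows that $D$ has homology only in degrees $0$ and $d-1$, and that the natural maps give isomorphisms
$$H_0(D)\cong U^{\otimes d}\Big/\sum_iR_i,\qquad H_{d-1}(D)\cong Z_d\otimes\Lambda^d(k^d).$$
These maps are $T$-equivariant, and $T$ acts on $\Lambda^d(k^d)$ by $(-1)^{d-1}$.

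*Step 3: coinvariants.*

In degree $0$ we obtain $N_d$. In degree $d-1$ we obtain zero for odd $d$, and $Z_d/(1+T)Z_d$ for even $d$. For $d\ge4$ this quotient has the basis $\{z_a\}$, by Lemma 6. For $d=2$ it is isomorphic to the $(-1)$-eigenspace of $T$ on $Z_2=R\cap TR$, which is $Y$. ∎

## 6. Proof of Theorem C

**Cyclic homology.** Filter $\mathcal C(A)/\mathcal C(k)$ by total word length. The filtration is exhaustive and bounded below. Since $\operatorname{gr}A=C$, the associated graded complex is the positive-weight part of $\mathcal C(C)$.

By Proposition 7, the first page of the spectral sequence is $N$ in degree $0$, $Y$ in degree $1$, $k^\ell$ in each odd degree at least $3$, and zero in each positive even degree. So the only differentials that could be nonzero go from degree $1$ to degree $0$.

For $z\in Y\subset A\otimes A$, the boundary $b(z)$ is the image of $(1-T)z=2z$ in $A$. That is,
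$$b(z)=2\beta(z)\cdot1.\tag{9}$$
So $z$ is a cycle in the reduced complex. The spectral sequence therefore degenerates, which gives $\overline{HC}{}^\sigma_*(A)$.

**Degrees $p\ge3$.** By Theorem A, $HH^\sigma_p=0$ for $p\ge4$, and $HH^\sigma_3$ is the kernel of the map induced by $\Phi_3$ on $A^\ell$. When we tensor with ${}_\sigma A$, an element $m\otimes x\mathbf fy$ becomes $\sigma(y)mx\otimes\mathbf f$.

Take the coefficients of the entries of $E_a\mathbf f_{\bar a}E_a$. We find that $(m_a)\in A^\ell$ lies in the kernel exactly when
$$\sigma(u_{\bar a})\,G_a^t\,m_a\,u_a^t=m_{\bar a}\,E_a^{-1}E_{\bar a}^tE_a^{-1}\qquad\text{for all }a .$$
Multiply on the right by the invertible matrix $E_au_{\bar a}$ and on the left by $\Theta_{\bar a}$, and then exchange $a$ and $\bar a$. The condition becomes
$$m_a\,u_a=\Theta_a\,\sigma(u_a)\,\Theta_a\,m_{\bar a}\qquad\text{for all }a.\tag{10}$$

Let $d$ be the largest filtration degree of the $m_a$. If $d\ge1$, their images in $C_d$ satisfy (10) over $C$, so they all vanish by Lemma 5. This is a contradiction, so the $m_a$ are scalars. In a nonzero scalar solution all $m_a$ are nonzero, and (10) says that $\sigma(u_a)=m_am_{\bar a}^{-1}\nu(u_a)$. This determines the solution up to a common factor. Hence $\dim HH^\sigma_3=\eta$.

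**Degree $2$.** We have $HH^\sigma_p=\overline{HH}{}^\sigma_p$ for $p\ge2$. Since $\overline{HC}{}^\sigma_2=0$, Connes' sequence gives an exact sequence
$$0\to HH^\sigma_3\to\overline{HC}{}^\sigma_3\to\overline{HC}{}^\sigma_1\to HH^\sigma_2\to0 .$$
Hence $\dim HH^\sigma_2=\dim Y-\ell+\eta$.

**Degrees $0$ and $1$.** Connes' sequence also gives $\overline{HH}{}^\sigma_0\cong N$ and an exact sequence
$$0\to N\to\overline{HH}{}^\sigma_1\to Y\to0 .$$
The unreduced groups fit into the exact sequence
$$0\to HH^\sigma_1\to\overline{HH}{}^\sigma_1\to k\to HH^\sigma_0\to\overline{HH}{}^\sigma_0\to0 .$$
By naturality, the map to $k$ factors through $\overline{HC}{}^\sigma_1=Y$, where it equals $2\beta$ by (9). This gives the stated groups. ∎

## 7. Proof of Theorem B

Let $\sigma=\mathrm{id}$. The counit splits the inclusion $k\subset A$. Hence $HC_*(A)=HC_*(k)\oplus\overline{HC}_*(A)$, and applying $\varepsilon$ to (9) shows that $\beta|_Y=0$. Theorem C now gives $HH_0$, $HH_1$ and $HC_*$.

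**The table.** We have $\eta=1$ exactly when the $\Theta_a$ are scalar matrices. For $B(E)$ this means $E^t=\pm E$. For $H(F)$ we have $\Theta_0=F^t$, so it means that $F$ is scalar.

On $U\otimes U$ the operator $T$ is the flip. By (4), the component of $R\cap TR$ of colour $(a,\bar a)$ is
$$\big(E_a\boxtimes V^{\otimes2}+V^{\otimes2}\boxtimes G_a\big)\cap\big(E_{\bar a}^t\boxtimes V^{\otimes2}+V^{\otimes2}\boxtimes G_{\bar a}^t\big).$$

If $\eta=0$, then $E_a,E_{\bar a}^t$ are linearly independent, and so are $G_a,G_{\bar a}^t$. The intersection then has the basis $E_a\boxtimes G_{\bar a}^t$, $E_{\bar a}^t\boxtimes G_a$. The flip exchanges these $2\ell$ vectors in pairs, so $\dim Y=\ell$.

If $\eta=1$, then $TR=R$. For $\ell=2$ the flip exchanges the two colour components, so $\dim Y=2n^2-1$. For $\ell=1$ and $E^t=cE$ with $c=\pm1$, we get
$$Y=(E\boxtimes L)\oplus(L\boxtimes E^{-1}),\qquad L=\{X:X^t=-cX\}.$$
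So $\dim Y=n(n-c)$. Theorem C gives the rest of the table.

**Periodic cyclic homology.** Since $HH_p=0$ for $p\ge4$, the periodicity map $HC_{p+2}\to HC_p$ is bijective for $p\ge3$. This gives $HP_*$.

Up to a nonzero scalar, the Chern character of an invertible matrix $g$ in $HC_{2j-1}$ is represented by $\operatorname{tr}\big(((g^{-1}-1)\otimes(g-1))^{\otimes j}\big)$ [Co, III.3]. For $g=u_a$ we have $g^{-1}=G_au_{\bar a}^tE_{\bar a}$, and the leading term of this cycle is $z_{\bar a}\in Z_{2j}$. By Proposition 7 and the degeneration proved in §6, these cycles form a basis of $HC_{2j-1}(A)$ for $j\ge2$.

**The dimensions of $N_d$.** Let $\mathbb Z/m$ act on $C_+^{\otimes m}$ through $t$. An element of order $r$ has graded trace $(-1)^{m-m/r}(h(x^r)-1)^{m/r}$. Averaging over the group and putting $m=rs$, we find that the graded Euler characteristic of $\mathcal C(C_+)$ is
$$\sum_{r,s\ge1}\frac{\varphi(r)}{rs}(-1)^{s-1}\big(h(x^r)-1\big)^s=\sum_{r\ge1}\frac{\varphi(r)}r\log h(x^r).$$
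This is Igusa's formula [I]. By Proposition 7, the same Euler characteristic equals
$$\sum_d\dim N_d\,x^d-(\dim Y)\,x^2-\ell\,(x^4+x^6+\cdots).$$
Comparing the two expressions gives (1). ∎

## 8. Proof of Corollary D

**(1)** Put $P=E^{-1}E^t$. Then $\nu(u)=PuP$ is a semisimple twist. Bichon's Poincaré duality [B13, §6] states that $H^p(B(E),M)\cong H_{3-p}(B(E),{}_\nu M)$ for every bimodule $M$. So Theorem C with $\sigma=\nu$ gives
$$\dim HH^1(B(E))=\dim HH_2^\nu(B(E))=\dim Y .$$

On matrices, $T_{\rm row}(X)=P^tX^t$ and $T_{\rm col}(X)=PX^t$. These maps fix $E$ and $E^{-1}$, respectively. Each of the equations $T_{\rm row}(E\xi)=-E\xi$ and $T_{\rm col}(\xi E^{-1})=-\xi E^{-1}$ is equivalent to $\xi\in\mathfrak g$. Therefore
$$Y=(E\mathfrak g\boxtimes E^{-1})\oplus(E\boxtimes\mathfrak gE^{-1}),\qquad \dim Y=2\dim\mathfrak g .$$

For $\xi,\zeta\in\mathfrak g$, the rule $u\mapsto\xi u+u\zeta$ respects the relations, so it defines a derivation. Suppose that this derivation equals $[m,-]$. If $m$ had positive degree, its leading term would commute with all generators in $C$, contrary to Lemma 5. So $m$ is a scalar and $\xi u+u\zeta=0$. This forces $\xi=-\zeta$ to be a scalar matrix in $\mathfrak g$, hence zero.

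Thus $\mathfrak g\oplus\mathfrak g$ injects into $HH^1(B(E))$, and the dimensions agree.

**(2)** Let $e$ be an idempotent matrix over $A$. Its Chern character lifts the class of $\operatorname{tr}e$ from $HC_0(A)$ to $HC_2(A)$ [L, §8.3]. Since $\overline{HC}_2(A)=0$, that class is a scalar multiple of the class of $1$. Applying $\varepsilon$ shows that the scalar is the rank of the matrix $\varepsilon(e)$. ∎
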